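\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ray}{\overline{\mathcal{R}}}
\newcommand{\oh}{\overline{h}}
\newcommand{\ophi}{\overline{\phi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Dual Cheeger inequalities from best-fitting lines]{Higher-order dual Cheeger inequalities from best-fitting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Liu's higher-order dual Cheeger inequalities for weighted finite graphs. We choose $k$ unit vectors in the span of the top $k$ eigenfunctions by a single maximization, and keep of each one only the amount by which it exceeds the others in absolute value. The proof uses no random partitions and no metric geometry, and it improves the factor $Ck^3$ to $16\sqrt2\,k^2$.
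\end{abstract}

\maketitle

\section{Introduction and main ideas}

Cheeger's inequality \cite{Cheeger}, in its discrete form \cite{Dodziuk,AM}, compares the second eigenvalue of the normalized Laplacian of a graph with the sparsest cut. Its counterpart at the upper end of the spectrum compares the gap between $2$ and the largest eigenvalue with the distance of the graph from having a bipartite component. This dual inequality is due to Trevisan \cite{Trevisan} and to Bauer and Jost \cite{BJ}, after earlier work of Desai and Rao \cite{DR}.

Both inequalities have versions for $k$ disjoint subsets. Lee, Oveis Gharan and Trevisan \cite{LOT} settled a conjecture of Miclo \cite{Miclo} by proving $h(k)\le Ck^2\sqrt{\lambda_k}$, where $h(k)$ is the $k$-way Cheeger constant. Liu \cite{Liu} introduced the $k$-way dual Cheeger constants and proved the corresponding dual estimate, with the factor $k^3$. Atay and Liu \cite{AL} extended it to signed graphs. These two proofs follow the scheme of \cite{LOT}. They map the graph to a real projective space, apply a padded random partition theorem for doubling spaces \cite{GKL}, show that no cell carries much mass, merge the cells into $k$ groups, and localize to these groups.

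For the ordinary constants $h(k)$, the dependence on $k$ has recently been determined. Lau \cite[Theorem 7.17]{Lau} obtained the factor $(\log k)^{3/2}$ by repeatedly improving a family of sparse cuts; we know this result through its description in \cite{Li}. Li \cite{Li} then proved the sharp bound $h(k)\le C\sqrt{\lambda_k\log(k+1)}$, which he reports was also found by Lau. His proof combines random partitions with minimum cuts, adaptive projections and a maximal inequality.

Our aim is simplicity rather than the best rate. We prove Liu's theorem using only the min-max principle, the Cauchy--Schwarz inequality, and the fact that a continuous function on a compact set has a maximum.

\subsection{The main result}
Let $G=(V,E,w)$ be a finite undirected graph without self-loops, with $N$ vertices and positive edge weights $w_{uv}$. We put $w_{uv}=0$ for non-adjacent $u,v$, and assume that all degrees $d_u=\sum_v w_{uv}$ are positive. The normalized Laplacian
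\[
\Delta f(u)=\frac1{d_u}\sum_{v}w_{uv}\bigl(f(u)-f(v)\bigr)
\]
has eigenvalues $0=\lambda_1\le\dots\le\lambda_N\le2$. Write $\vol(S)=\sum_{u\in S}d_u$ and $|E(S,T)|=\sum_{u\in S,\,v\in T}w_{uv}$. For disjoint sets $V_1,V_2\subseteq V$, not both empty, let
\[
\ophi(V_1,V_2)=\frac{2|E(V_1,V_2)|}{\vol(V_1\cup V_2)}.
\]
A \emph{$k$-sub-bipartition} consists of pairwise disjoint sets $V_1,\dots,V_{2k}\subseteq V$ such that $V_{2i-1}\cup V_{2i}\ne\emptyset$ for every $i$. The \emph{$k$-way dual Cheeger constant} is
\[
\oh(k)=\max\ \min_{1\le i\le k}\ophi(V_{2i-1},V_{2i}),
\]
with the maximum over all $k$-sub-bipartitions. The main theorem of \cite{Liu} reads as follows.

\begin{thm}[Liu]\label{thmLiu}
There is a universal constant $C$ such that, for all $G$ and all $1\le k\le N$,
\[
\frac{2-\lambda_{N-k+1}}2\le 1-\oh(k)\le Ck^3\sqrt{2-\lambda_{N-k+1}}.
\]
\end{thm}

We prove it in the following stronger form.

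\begin{thm}\label{thmMain}
For all $G$ and all $1\le k\le N$,
\begin{equation}\label{main}
\frac{2-\lambda_{N-k+1}}2\le 1-\oh(k)\le 16\sqrt2\,k^2\sqrt{2-\lambda_{N-k+1}}.
\end{equation}
\end{thm}

\subsection{Clustering along lines}
The difficulty lies in the second inequality. As in \cite{LOT,Liu}, it suffices to turn the span $W$ of the top $k$ eigenfunctions into $k$ disjointly supported functions with small dual Rayleigh quotients. We choose unit vectors $f_1,\dots,f_k\in W$, not necessarily orthogonal, that maximize
\begin{equation}\label{Phi}
\Phi(f_1,\dots,f_k)=\sum_{v\in V}d_v\max_{1\le i\le k}f_i(v)^2,
\end{equation}
and we take
\[
\psi_i=\sgn(f_i)\Bigl(|f_i|-\max_{j\ne i}|f_j|\Bigr)_+,
\]
where $a_+=\max\{a,0\}$. For any choice of the $f_i$, these functions have disjoint supports and small energy. The maximization serves only to keep their norms from being small.

There is a geometric reason why it does so. An orthonormal basis of $W$ maps $V$ to a weighted cloud of points in $\R^k$, and maximizing $\Phi$ means fitting $k$ lines through the origin to this cloud by least squares. Any $k-1$ lines lie in a hyperplane, while the cloud has second moment $1$ in the normal direction. So the fit improves by a definite amount when we add one more line: either the normal itself, or a copy of an old line tilted towards it. In an optimal configuration, each line must therefore contribute at least that amount, and its contribution is at most twice the norm of $\psi_i$.

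Several ingredients have precedents. Lines are points of projective space, whose relevance here is Liu's observation \cite{Liu}. Fitting lines to a spectral embedding is a known clustering heuristic \cite{FP}. Exchanging one center for another is the standard step in the analysis of local search for clustering \cite{Arya}. Assigning each vertex to its largest coordinate appears, for random Gaussian directions, in \cite{LRTV}. Sections \ref{secPrelim} and \ref{secLower} contain known arguments, included to make the paper self-contained. What we believe to be new is Lemma \ref{lemTilt} and its use together with \eqref{Phi}.

\subsection{Plan of the paper}
Section \ref{secPrelim} fixes notation and proves the usual threshold lemma. Section \ref{secLower} proves the first inequality in \eqref{main}. Sections \ref{secLemmas} and \ref{secFinding} prove the second. Section \ref{secVariants} records two variants that are not needed for Theorem \ref{thmMain}.

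\section{Preliminaries}\label{secPrelim}

\subsection{The dual Rayleigh quotient}
Let $\mu$ be the measure on $V$ with $\mu(v)=d_v$, so that $\int f\,d\mu=\sum_v d_vf(v)$. Norms and orthogonality refer to the real Hilbert space $l^2(V,\mu)$. Put
\[
Q(f)=\sum_{\{u,v\}\in E}w_{uv}\bigl(f(u)+f(v)\bigr)^2,\qquad \Ray(f)=\frac{Q(f)}{\|f\|^2}\quad(f\ne0).
\]
Since $Q$ is the quadratic form of $2I-\Delta$, the min-max principle gives
\begin{equation}\label{minmax}
2-\lambda_{N-k+1}=\min_{\dim W=k}\ \max_{0\ne f\in W}\Ray(f),
\end{equation}
and the span of the top $k$ eigenfunctions of $\Delta$ attains the minimum.

\subsection{From functions to pairs of subsets}
We encode a pair of disjoint sets $(V_1,V_2)$ by the function $x=1_{V_1}-1_{V_2}$. Then $\|x\|^2=\vol(V_1\cup V_2)$. On an edge $\{u,v\}$ we have $|x(u)+x(v)|=|x(u)|+|x(v)|$, unless the edge joins $V_1$ to $V_2$, in which case the left side is smaller by $2$. Hence
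\begin{equation}\label{B}
B(x):=\sum_{\{u,v\}\in E}w_{uv}|x(u)+x(v)|=\bigl(1-\ophi(V_1,V_2)\bigr)\|x\|^2 .
\end{equation}
The next lemma and its proof are Trevisan's \cite{Trevisan}; see also \cite{BJ}.

\begin{lemma}\label{lemSweep}
For every function $\psi\ne0$ there are disjoint sets $V_1,V_2\subseteq\supp\psi$, not both empty, such that $1-\ophi(V_1,V_2)\le\sqrt{2\Ray(\psi)}$.
\end{lemma}

\begin{proof}
Let $M=\max\psi^2$. For $0\le s<M$, put $x_s=\sgn(\psi)1_{\{\psi^2>s\}}$, which is not the zero function. Then $\int_0^M\|x_s\|^2\,ds=\|\psi\|^2$. Consider an edge $\{u,v\}$ and write $a=\psi(u)$, $b=\psi(v)$. The integral $\int_0^M|x_s(u)+x_s(v)|\,ds$ equals $a^2+b^2$ if $ab\ge0$, and $|a^2-b^2|$ if $ab<0$. In both cases it is at most $|a+b|\,(|a|+|b|)$. By Cauchy--Schwarz and $(|a|+|b|)^2\le2a^2+2b^2$,
\[
\int_0^MB(x_s)\,ds\le\sqrt{Q(\psi)}\,\sqrt{2\|\psi\|^2}=\sqrt{2\Ray(\psi)}\int_0^M\|x_s\|^2\,ds.
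\]
So $B(x_s)\le\sqrt{2\Ray(\psi)}\,\|x_s\|^2$ for some $s$, and \eqref{B} finishes the proof.
\end{proof}

\section{The lower bound for $\lambda_{N-k+1}$}\label{secLower}

We use the same test functions as \cite[Section 4]{Liu}.

\begin{pro}\label{proEasy}
For $1\le k\le N$ we have $2-\lambda_{N-k+1}\le2(1-\oh(k))$.
\end{pro}

\begin{proof}
Take a $k$-sub-bipartition attaining $\oh(k)$, and let $x_i=1_{V_{2i-1}}-1_{V_{2i}}$. These functions are nonzero and have disjoint supports. So they span a space of dimension $k$, and $\sum_i|x_i(u)+x_i(v)|\le2$ for all $u,v$. For $f=\sum_ia_ix_i$, Cauchy--Schwarz now gives
\[
\bigl(f(u)+f(v)\bigr)^2\le2\sum_ia_i^2\,|x_i(u)+x_i(v)|.
\]
Summing over the edges and using \eqref{B}, we get
\[
Q(f)\le2\sum_ia_i^2B(x_i)\le2(1-\oh(k))\sum_ia_i^2\|x_i\|^2=2(1-\oh(k))\|f\|^2.
\]
The claim follows from \eqref{minmax}.
\end{proof}

\section{Two lemmas on pointwise maxima}\label{secLemmas}

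Throughout, a maximum over an empty set of indices is $0$.

\subsection{Tilting lemma}
In a space of dimension $k$, any $k-1$ unit vectors are exceeded by a definite amount by some other unit vector.

\begin{lemma}\label{lemTilt}
Let $W\subseteq l^2(V,\mu)$ be a subspace of dimension $k\geq1$, let $f_1,\dots,f_{k-1}\in W$ be unit vectors, and put $m=\max_{j<k}|f_j|$. Then some unit vector $f\in W$ satisfies
\[
\int(f^2-m^2)_+\,d\mu\ge\tfrac12(2k)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Choose a unit vector $g\in W$ orthogonal to $f_1,\dots,f_{k-1}$, and let $t=(2k)^{-1/2}$. The $2(k-1)$ functions
\[
g_{j,\pm}=\frac{f_j\pm tg}{\sqrt{1+t^2}}
\]
are unit vectors in $W$. We claim that, at every vertex,
\begin{equation}\label{pointwise}
g^2\le t^2m^2+(g^2-m^2)_++\frac{1+t^2}{t}\sum_{j,\pm}(g_{j,\pm}^2-m^2)_+ .
\end{equation}
If $|g|\le tm$ or $m=0$, the first or the second term on the right suffices. Otherwise, choose $j$ and the sign so that $|f_j\pm tg|=m+t|g|$. Since $|g|\ge tm$,
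\begin{equation}\label{tilt}
\frac{1+t^2}{t}\,(g_{j,\pm}^2-m^2)=2m|g|+tg^2-tm^2\ge m|g|.
\end{equation}
As $m|g|\ge\min\{g^2,m^2\}=g^2-(g^2-m^2)_+$, this proves \eqref{pointwise}.

Let $\delta$ be the largest value of $\int(f^2-m^2)_+\,d\mu$ as $f$ runs over $g$ and the $g_{j,\pm}$. We integrate \eqref{pointwise}, using $\int m^2\,d\mu\le\sum_j\|f_j\|^2=k-1$ and $2(k-1)t^2\le1$, and obtain
\[
1\le\frac12+\delta+\frac{2(k-1)(1+t^2)}{t}\,\delta\le\frac12+\Bigl(1+\frac{2k-1}{t}\Bigr)\delta\le\frac12+(2k)^{3/2}\delta.\qedhere
\]
\end{proof}

\subsection{Truncation lemma}
The second lemma holds for arbitrary functions.

\begin{lemma}\label{lemTrunc}
For $f_1,\dots,f_k\colon V\to\R$, put
\[
m_i=\max_{j\ne i}|f_j|,\qquad\psi_i=\sgn(f_i)\,(|f_i|-m_i)_+ .
\]
Then $\psi_1,\dots,\psi_k$ have disjoint supports, and for every $i$,
\begin{equation}\label{trunc}
\int(f_i^2-m_i^2)_+\,d\mu\le2\|f_i\|\,\|\psi_i\|,\qquad Q(\psi_i)\le2\sum_{j=1}^kQ(f_j).
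\end{equation}
\end{lemma}

\begin{proof}
Where $\psi_i\ne0$, the value $|f_i|$ is strictly larger than every other $|f_j|$. Hence the supports are disjoint. Moreover,
\[
(f_i^2-m_i^2)_+=(|f_i|+m_i)\,|\psi_i|\le2|f_i|\,|\psi_i|,
\]
and Cauchy--Schwarz gives the first estimate.

The map $(y,a)\mapsto\sgn(y)(|y|-a)_+$ on $\R\times[0,\infty)$ is odd in $y$ and $1$-Lipschitz in each variable. Comparing its values at $(f_i(u),m_i(u))$ and $(-f_i(v),m_i(v))$, we find
\begin{align*}
|\psi_i(u)+\psi_i(v)|&\le|f_i(u)+f_i(v)|+|m_i(u)-m_i(v)|\\
&\le|f_i(u)+f_i(v)|+\max_{j\ne i}|f_j(u)+f_j(v)|.
\end{align*}
Thus $(\psi_i(u)+\psi_i(v))^2\le2\sum_j(f_j(u)+f_j(v))^2$. Summing over the edges gives the second estimate.
\end{proof}

\section{Finding $k$ almost bipartite pairs}\label{secFinding}

The two lemmas yield the following statement, which is proved in \cite[Section 6]{Liu} with $Ck^6$ in place of $256k^4$.

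\begin{thm}\label{thmFunctions}
For $1\le k\le N$ there are nonzero functions $\psi_1,\dots,\psi_k$ with disjoint supports such that
\[
\Ray(\psi_i)\le256\,k^4\,(2-\lambda_{N-k+1})\qquad(1\le i\le k).
\]
\end{thm}

\begin{proof}
Let $W$ be the span of the top $k$ eigenfunctions. By compactness, we can choose unit vectors $f_1,\dots,f_k\in W$ that maximize $\Phi=\int\max_if_i^2\,d\mu$. Define $m_i$ and $\psi_i$ as in Lemma \ref{lemTrunc}. For each $i$,
\begin{equation}\label{split}
\Phi=\int m_i^2\,d\mu+\int(f_i^2-m_i^2)_+\,d\mu,
\end{equation}
and $m_i$ does not depend on $f_i$. So $f_i$ maximizes the last integral among all unit vectors of $W$. By Lemma \ref{lemTilt}, applied to the $f_j$ with $j\neq i$, that integral is at least $\frac12(2k)^{-3/2}$. Now \eqref{trunc} and \eqref{minmax} give
\[
\|\psi_i\|\ge\tfrac14(2k)^{-3/2},\qquad Q(\psi_i)\le2k\,(2-\lambda_{N-k+1}).
\]
Hence $\Ray(\psi_i)\le16(2k)^4(2-\lambda_{N-k+1})$.
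\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The first inequality is Proposition \ref{proEasy}. For the second, apply Lemma \ref{lemSweep} to each $\psi_i$ of Theorem \ref{thmFunctions}. Since the supports are disjoint, the resulting pairs $(V_{2i-1},V_{2i})$ form a $k$-sub-bipartition, and each of them satisfies
\[
1-\ophi(V_{2i-1},V_{2i})\le\sqrt{512\,k^4\,(2-\lambda_{N-k+1})}.\qedhere
\]
\end{proof}

\begin{remark}
The proof in \cite{Liu} is algorithmic, and ours can be made so, because an exact maximizer is not needed. Put $\delta_k=\frac12(2k)^{-3/2}$ and start from any unit vectors in $W$. While the last integral in \eqref{split} is below $\delta_k/2$ for some $i$, replace $f_i$ by the best of the $2k-1$ candidates in the proof of Lemma \ref{lemTilt}. Each replacement increases $\Phi$ by at least $\delta_k/2$, and $\Phi\le k$. So this deterministic procedure stops after $O(k^{5/2})$ replacements. It yields the upper bound in \eqref{main} with the constant doubled.
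\end{remark}

\section{Two variants}\label{secVariants}

\subsection{Several tilting angles}
Using more than one value of $t$ in Lemma \ref{lemTilt} lowers the exponent.

\begin{pro}
For all $G$ and all $1\le k\le N$,
\[
1-\oh(k)\le32\,k^{3/2}\log_2(32k)\sqrt{2-\lambda_{N-k+1}}.
\]
\end{pro}

\begin{proof}
Let $L=\lceil\frac12\log_2(2k)\rceil$. In the proof of Lemma \ref{lemTilt}, form the unit vectors $g_{j,\pm}=g_{j,\pm,t}$ for all $t\in\{1,2^{-1},\dots,2^{-L}\}$. At every vertex,
\[
g^2\le\frac{m^2}{2k}+\frac43(g^2-m^2)_++4\sum_{j,\pm,t}(g_{j,\pm,t}^2-m^2)_+ .
\]
Indeed, the first term suffices if $|g|\le2^{-L}m$, and the second if $|g|\ge2m$. Otherwise $tm\le|g|\le2tm$ for one of our values of $t$. Then \eqref{tilt} gives $g_{j,\pm,t}^2-m^2\ge tm|g|/2\ge g^2/4$ for a suitable $j$ and sign.

Let $\delta$ be the largest value of $\int(f^2-m^2)_+\,d\mu$ over $g$ and all the $g_{j,\pm,t}$. Integration gives $\frac12\le8k(L+1)\delta$. The argument of Section \ref{secFinding} now yields $\|\psi_i\|\ge1/(32k(L+1))$, and hence
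\[
1-\oh(k)\le64\,k^{3/2}(L+1)\sqrt{2-\lambda_{N-k+1}}.
\]
Finally, $L+1\le\frac12\log_2(32k)$.
\end{proof}

\subsection{Signed graphs and the ordinary Cheeger constants}
Given a signature $\sigma\colon E\to\{\pm1\}$, replace $f(u)+f(v)$ by $f(u)-\sigma_{uv}f(v)$ in the definitions of $Q$ and $B$. Then $Q$ is the quadratic form of the signed normalized Laplacian $\Delta^\sigma$, and $B(x)/\|x\|^2$ is the signed bipartiteness ratio of \cite{AL} for the degree measure.

Lemma \ref{lemTilt} does not involve the edges. In Lemmas \ref{lemSweep} and \ref{lemTrunc}, the estimate on an edge $\{u,v\}$ carries over on multiplying the values at $v$ by $-\sigma_{uv}$, since $x_s$ and $\psi_i$ depend oddly on these values. So the $k$-way signed Cheeger constant of \cite{AL} satisfies
\[
h_k^\sigma\le16\sqrt2\,k^2\sqrt{\lambda_k(\Delta^\sigma)}.
\]
For $\sigma\equiv1$, the quantity $B(x)$ is at least the total weight of the edges leaving $\supp x$. We thus also recover the inequality of \cite{LOT}, in the explicit form $h(k)\le16\sqrt2\,k^2\sqrt{\lambda_k}$.

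\begin{thebibliography}{99}

\bibitem{AM} N. Alon and V. D. Milman, \emph{$\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators}, J. Combin. Theory Ser. B \textbf{38} (1985), 73--88.

\bibitem{Arya} V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala and V. Pandit, \emph{Local search heuristics for $k$-median and facility location problems}, SIAM J. Comput. \textbf{33} (2004), 544--562.

\bibitem{AL} F. M. Atay and S. Liu, \emph{Cheeger constants, structural balance, and spectral clustering analysis for signed graphs}, Discrete Math. \textbf{343} (2020), 111616; arXiv:1411.3530.

\bibitem{BJ} F. Bauer and J. Jost, \emph{Bipartite and neighborhood graphs and the spectrum of the normalized graph Laplace operator}, Comm. Anal. Geom. \textbf{21} (2013), 787--845.

\bibitem{Cheeger} J. Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, Problems in Analysis, Princeton Univ. Press, 1970, 195--199.

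\bibitem{DR} M. Desai and V. Rao, \emph{A characterization of the smallest eigenvalue of a graph}, J. Graph Theory \textbf{18} (1994), 181--194.

\bibitem{Dodziuk} J. Dodziuk, \emph{Difference equations, isoperimetric inequality and transience of certain random walks}, Trans. Amer. Math. Soc. \textbf{284} (1984), 787--794.

\bibitem{FP} I. Fischer and J. Poland, \emph{Amplifying the block matrix structure for spectral clustering}, technical report, IDSIA, 2005.

\bibitem{GKL} A. Gupta, R. Krauthgamer and J. R. Lee, \emph{Bounded geometries, fractals, and low-distortion embeddings}, Proc. 44th IEEE FOCS, 2003, 534--543.

\bibitem{Lau} L. C. Lau, book manuscript, Section 7.7, as cited in \cite{Li}.

\bibitem{LOT} J. R. Lee, S. Oveis Gharan and L. Trevisan, \emph{Multiway spectral partitioning and higher-order Cheeger inequalities}, J. ACM \textbf{61} (2014), Art. 37; arXiv:1111.1055.

\bibitem{Li} Y. Li, \emph{A sharp higher-order Cheeger inequality}, arXiv:2609.35369, 2026.

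\bibitem{Liu} S. Liu, \emph{Multi-way dual Cheeger constants and spectral bounds of graphs}, Adv. Math. \textbf{268} (2015), 306--338; arXiv:1401.3147.

\bibitem{LRTV} A. Louis, P. Raghavendra, P. Tetali and S. Vempala, \emph{Many sparse cuts via higher eigenvalues}, Proc. 44th ACM STOC, 2012, 1131--1140.

\bibitem{Miclo} L. Miclo, \emph{On eigenfunctions of Markov processes on trees}, Probab. Theory Related Fields \textbf{142} (2008), 561--594.

\bibitem{Trevisan} L. Trevisan, \emph{Max cut and the smallest eigenvalue}, SIAM J. Comput. \textbf{41} (2012), 1769--1786.

\end{thebibliography}

\end{document}
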